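\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\vip}{\vskip5pt}

\title{Self-trapping of a single cell in the doubly parabolic Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian cell emits a diffusing chemical and drifts along its gradient. Tsori and de Gennes predicted that, on the line, such a cell can be caught in its own cloud. Later works asserted that the trap is temporary and that the motion is eventually diffusive. We prove that when the chemical does not decay, the trap is permanent, for every positive sensitivity and every ratio of diffusivities. The cell remains at the apex of a tent-shaped cloud of height of order $\sqrt t$, and it has no Brownian limit in the diffusive scaling. If the chemical diffuses fast enough, the time-averaged diffusion coefficient of the cell vanishes. In dimension at least three, or when the chemical decays, we prove instead an invariance principle for every sensitivity, attractive or repulsive. The main tool is an exponential version of the two-time It\^o formula of Fournier and Toma\v sevi\'c.
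\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In the Keller-Segel model, cells attract each other through a chemical that they secrete. A cell cannot tell its own secretion from that of the others, so it is also attracted by its own past. This effect is left out of the particle systems of Fournier-Toma\v sevi\'c~\cite{FT1,FT2}, which describe large populations. For an isolated cell it is the only interaction, and one would like to know whether it can stop the cell from diffusing.

\paragraph{The model.}
The position $X_t\in\R^d$ of the cell and the concentration $c_t(x)$ solve
\begin{equation}\label{model}
\begin{cases}
X_t=\sqrt2 B_t+\chi\int_0^t\nabla c_s(X_s)\dd s,\\[4pt]
\theta\partial_tc_t(x)=\Delta c_t(x)-\lambda c_t(x)+\phi(x-X_t),\qquad c_0=0.
\end{cases}
\end{equation}
Here $B$ is a Brownian motion, $\chi\in\R$ is the sensitivity, $\theta>0$ is the diffusivity of the cell divided by that of the chemical, and $\lambda\geq0$ is the decay rate. The probability density $\phi$ accounts for the size of the cell. By Duhamel's formula,
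\begin{equation}\label{duh}
c_t(x)=\int_0^t(\phi*K_{t-s})(x-X_s)\dd s,\qquad
K_t=\frac{e^{-\lambda t/\theta}}\theta g_{t/\theta},\qquad
g_t(x)=\frac{e^{-|x|^2/(4t)}}{(4\pi t)^{d/2}}.
\end{equation}
Thus $X$ is a self-interacting diffusion, with a long memory when $\lambda=0$.

\paragraph{The self-trapping problem.}
For $\lambda=0$, Tsori-de Gennes~\cite{TdG} predicted that a strongly attracted cell is trapped in its cloud in dimensions $1$ and $2$, but not in dimension $3$. For $\lambda>0$, Grima~\cite{Grima} found a diffusive motion under attraction and predicted a superdiffusive one under strong repulsion. From simulations in dimensions $1$, $2$ and $3$, Sengupta-van Teeffelen-L\"owen~\cite{STL} concluded that the arrest is transient. The review~\cite{LM} reports accordingly that the motion is diffusive at large times, with or without decay. More recently, Romano-Gambassi~\cite{RG} argued that the mean square displacement grows logarithmically when $d=1$, $\lambda=0$ and $\chi>0$, and linearly when $d=3$. These works regularize the point source in various ways. We know of no published proof of any of their predictions.

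\paragraph{Related processes.}
Diffusions interacting with their past through a kernel that does not depend on the elapsed time were studied by Durrett-Rogers~\cite{DR}. In the attractive case, Cranston-Le Jan~\cite{CL} and Herrmann-Roynette~\cite{HR} proved convergence of the paths for monotone interactions. There the potential well becomes ever steeper. In~\eqref{model}, the diffusion of the chemical prevents this, and the interaction is not monotone.

\paragraph{The idea of~\cite{FT1,FT2}.}
To control the path-dependent attraction between two cells, Fournier and Toma\v sevi\'c apply It\^o's formula, in the variable $t$, to
$$
\int_0^tF(t-s,X^1_t-X^2_s)\dd s,
$$
for a function $F$ such that $(\partial_t+\Delta)F$ controls the interaction kernel. This exchanges the drift for an instantaneous term and a quadratic remainder. The remainder is absorbed when $\chi$ is small.

\vip
We use this idea with $X^1=X^2$, $d=1$, $\lambda=0$ and $F(t,x)=\int_{-\infty}^x\phi*K_t$. The functional is then $\int_{-\infty}^{X_t}c_t$, and its drift is
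$$
\frac1{2\theta}+\Big(1+\frac1\theta\Big)\partial_xc_t(X_t)+\chi\,c_t(X_t)\partial_xc_t(X_t).
$$
The middle term is a multiple of the drift of the cell. Rather than estimating the last term, we cancel it with a multiple of $\int_{-\infty}^{X_t}c_t^2$, and so on. The resulting series is a primitive of $\exp(-ac_t)$, with $a=\chi\theta/(1+\theta)$. Its drift has a sign, whatever the size of $\chi$.

\paragraph{First main result (informal).}
Let $d=1$ and $\lambda=0$, and let $\chi>0$ and $\theta>0$ be arbitrary. Then self-trapping is permanent. Up to an error of order $\log t$, the concentration is maximal at the cell and decreases at least linearly on each side, over a distance $\sqrt t$. Moreover, $\limsup|X_t|/\sqrt t$ is bounded by an explicit constant, so that $X_t/\sqrt t$ has no non-degenerate Gaussian limit. When $\theta$ is small, the time-averaged mean square displacement is sublinear, in an integrated sense.

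\paragraph{Second main result (informal).}
If $d\geq3$ or $\lambda>0$, then for all $\chi\in\R$ and $\theta>0$, the rescaled trajectory converges to a non-degenerate Brownian motion. Hence for $\chi>0$ and $(d,\lambda)\neq(2,0)$, the cell is asymptotically Brownian if and only if $(d,\lambda)\neq(1,0)$. In particular, there is no transition in $\chi$.

\paragraph{Discussion.}
We do not prove the logarithmic law of~\cite{RG}. Our estimates do not even exclude a drift of the whole cloud of order $\sqrt t$, which time averages do not detect. The borderline case $(d,\lambda)=(2,0)$ and the repulsive case with $(d,\lambda)=(1,0)$ are not treated.

\vip
The exponential functional is a random, time-dependent scale function, in the spirit of Zvonkin~\cite{Z}. Such changes of scale were used for reinforced diffusions by Lupu-Sabot-Tarr\`es~\cite{LST}. The additional point here is that the heat equation contributes a dissipation, which combines with the source into a boundary condition at the cell. The singular integral of Section~\ref{snodiff} belongs to the theory of caloric layer potentials, see Lewis-Murray~\cite{LMu}.

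\vip
The second result rests on known methods. The loss of memory follows the theory of chains with square summable variations~\cite{JO,GT}, with Girsanov's theorem used as in~\cite{BM}. The moment bound uses the dyadic decomposition of Peligrad-Utev~\cite{PU}.

\paragraph{Plan of the paper.}
Section~\ref{smain} contains the precise statement, Theorem~\ref{main}. Section~\ref{spre} gathers some elementary tools, and Section~\ref{sito} gives the exponential It\^o formula. The three points of Theorem~\ref{main} are proved in Sections~\ref{strap}, \ref{snodiff} and~\ref{sbm}. Two deterministic lemmas are deferred to Appendix~\ref{app}.

\section{Main results}\label{smain}

\paragraph{The process.}
The following condition is in force throughout.

\begin{assumption}\label{mol}
The function $\phi$ is a smooth even probability density on $\R^d$, supported in the centered ball of radius $\e>0$.
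\end{assumption}

\begin{remark}
The kernel $\nabla(\phi*K_t)$ is odd, and it is bounded and Lipschitz continuous uniformly in $t$. Hence \eqref{model}-\eqref{duh} has a pathwise unique strong solution, and $-X$ has the same law as $X$.
\end{remark}

\paragraph{Two quantities.}
For $\chi>0$ and $0\leq s\leq T$, we set
$$
\delta=\theta\Big(1+\frac{\chi\e}8\Big)\qquad\text{and}\qquad
\Mm_T(s)=\frac1T\int_0^{T-s}|X_{t+s}-X_t|^2\dd t.
$$
The second quantity is the time-averaged mean square displacement.

\paragraph{Main result.}
The space $C(\R_+,\R^d)$ carries the topology of locally uniform convergence.

\begin{theorem}\label{main}
Grant Assumption~\ref{mol} and fix $\theta>0$.

\vip
(i) Let $d=1$, $\lambda=0$ and $\chi>0$. There is $A>0$ such that for all $r\geq0$,
\begin{equation}\label{t1}
\PP\Big(\exists\,t\geq0:\ |X_t|\geq3\delta\sqrt{2t/\theta}+r\Big)\leq Ae^{-r/A}.
\end{equation}
Moreover, almost surely, for all $t$ large enough, all $x\in\R$ and all $s\in[0,t]$,
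\begin{gather}
c_t(X_t)-c_t(x)\geq A^{-1}\min\{|x-X_t|,\sqrt t\}-A\log t,\label{t2}\\
|X_t-X_s|\leq A\sqrt{t-s}+A\log t.\label{t3}
\end{gather}

(ii) There is a universal constant $\delta_0>0$ such that, in the setting of (i), if $\delta\leq\delta_0$, then
\begin{equation}\label{t4}
\limsup_{T\to\infty}\int_{\log^2T}^T\frac{\Mm_T(s)}s\,\frac{\dd s}s<\infty\qquad\text{a.s.}
\end{equation}

(iii) Let $d\geq3$ or $\lambda>0$, and let $\chi\in\R$. There is a positive definite matrix $\Sigma$ such that $t^{-1}\E[X_t\otimes X_t]\to\Sigma$ as $t\to\infty$. As $n\to\infty$, the process $(n^{-1/2}X_{nt})_{t\geq0}$ converges in law in $C(\R_+,\R^d)$ to a Brownian motion with covariance $\Sigma$.
\end{theorem}

If $\Mm_T(s)$ behaved like $2Ds$ with $D>0$, the integral in~\eqref{t4} would grow like $2D\log T$. This is the sense in which the diffusion coefficient vanishes. For given $\chi$ and $\phi$, the condition $\delta\leq\delta_0$ holds for all small $\theta$.

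\vip
Note also that~\eqref{t1} gives $\limsup_t\E[X_t^2]/(2t)\leq9\theta(1+\chi\e/8)^2$ for every $\chi>0$, while this ratio equals $1$ when $\chi=0$.

\vip
Below, $A$ denotes a constant depending on the parameters of the model, and $C$ a universal constant. Both may change from line to line.

\section{Preliminaries}\label{spre}

Until the end of Section~\ref{snodiff}, we take $d=1$, $\lambda=0$ and $\chi>0$, and we set
$$
\kappa=\chi\theta,\qquad a=\frac\kappa{1+\theta},\qquad p=\frac1{2(1+\delta)},\qquad\beta=3\delta.
$$

\paragraph{A change of time.}
We replace $(X_t,c_t)$ by $(X_{\theta t},c_{\theta t})$ and keep the same names. With another Brownian motion $B$,
\begin{equation}\label{resc}
\dd X_t=\sqrt{2\theta}\,\dd B_t+\kappa\,\partial_xc_t(X_t)\dd t,\qquad
\partial_tc_t=\partial_x^2c_t+\phi(\cdot-X_t),
\end{equation}
and $c_t(x)=\int_0^t(\phi*g_\tau)(x-X_{t-\tau})\dd\tau$. Whatever the path $X$,
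\begin{equation}\label{elem}
0\leq c_t\leq\sqrt{t/\pi},\qquad
\|c_t-c_s\|_\infty\leq2\sqrt{|t-s|/\pi},\qquad
\|\partial_xc_t\|_\infty\leq A\log(2+t).
\end{equation}
Indeed, $\int_0^tg_\tau(0)\dd\tau=\sqrt{t/\pi}$. The function $g_\tau-g_{\tau+\sigma}$ has a nonnegative Fourier transform, so that its modulus is maximal at $0$. Finally, $\|\phi*g_\tau'\|_\infty\leq A/(1+\tau)$.

\paragraph{A trace inequality.}
The constant $p$ comes from the following estimate.

\begin{lemma}\label{trace}
For any positive $h\in C^1([-\e,0])$,
$$
\int_{-\e}^0\Big(\frac{h'(y)^2}{h(y)}+a\phi(y)h(y)\Big)\dd y\geq\kappa p\,h(0).
$$
\end{lemma}

\begin{proof}
Set $I=\int_{-\e}^0(h')^2/h$. For $y\in[-\e,0]$, we have $\sqrt{h(0)}\leq\sqrt{h(y)}+\sqrt{\e I/4}$. By the Cauchy-Schwarz inequality,
$$
h(0)\leq\Big(\frac2a+\frac\e4\Big)\Big(\frac a2h(y)+I\Big).
$$
We integrate against $2\phi$, which is a probability density on $[-\e,0]$, and observe that $\kappa(\frac2a+\frac\e4)=\frac1p$.
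\end{proof}

\paragraph{A comparison function.}
Let $\Phi$ be the standard normal distribution function and let $G(u)=\Phi'(u)+u\Phi(u)$, so that $G'=\Phi$ and $G(0)=(2\pi)^{-1/2}$. We set
$$
q=\frac{G(0)}{G(\beta)},\qquad\eta=p-q\Phi(\beta),\qquad\ell_t=\sqrt{2(1+t)}.
$$
Then $0<q<1$ and $1-q\leq C\delta$. Lemma~\ref{gauss} shows that $\eta>0$. For $r\geq0$, the function
$$
\bar c_t(y)=q\,\ell_t\,G\Big(\frac{y-r}{\ell_t}\Big)
$$
solves the heat equation. We have $\partial_y\bar c_t(y)=q\Phi((y-r)/\ell_t)\in(0,1)$, and $0\leq\bar c_0\leq1$ on $\R_-$. Furthermore,
\begin{equation}\label{bar}
\partial_y\bar c_t(y)\leq p-\eta\quad\text{if }y\leq r+\beta\ell_t,
\qquad\text{and}\qquad
\bar c_t(r+\beta\ell_t)=G(0)\ell_t\geq\sqrt{t/\pi}.
\end{equation}

\section{From path-dependent attraction to a supermartingale}\label{sito}

In the next formula, the drift $\kappa\partial_xc_t(X_t)$ of the cell no longer appears. We often omit the time variable.

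\begin{proposition}\label{ito}
Let $f$ be a smooth deterministic solution of $\partial_tf=\partial_y^2f$ and set $h=e^{-a(c-f)}$. Let $w_t(y)$ be an adapted positive random field, of class $C^{1,2}$ and nondecreasing in $y$. Assume that every product of one of $w,\partial_tw,\partial_yw$ with one of $h,\partial_yh,\partial_y^2h$ decays exponentially as $y\to-\infty$, locally uniformly in $t$. Then
$$
Y_t=\int_{-\infty}^{X_t}w_t(y)h_t(y)\dd y
$$
is the sum of a continuous local martingale and of $\int_0^tR_s\dd s$, where
\begin{equation}\label{drift}
R\leq\kappa\big[w(X)\partial_yf(X)-p\,w(X-\e)\big]h(X)+\theta(h\,\partial_yw)(X)
+\int_{-\infty}^X\big(h\,\partial_tw-\partial_yh\,\partial_yw\big)\dd y.
\end{equation}
\end{proposition}

\begin{proof}
The field $(t,x)\mapsto\int_{-\infty}^xw_th_t$ is adapted and of class $C^{1,2}$. It\^o's formula thus applies and gives
$$
R=\kappa(wh\,\partial_yc)(X)+\theta\,\partial_y(wh)(X)+\int_{-\infty}^X(h\,\partial_tw+w\,\partial_th)\dd y.
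$$
By~\eqref{resc}, we have $\partial_th=\partial_y^2h-J$, where $J=(\partial_yh)^2/h+a\phi(\cdot-X)h\geq0$. Integrating $w\,\partial_y^2h$ by parts, we find
\begin{align*}
R={}&w(X)\big[\kappa h\,\partial_yc+(1+\theta)\partial_yh\big](X)-\int_{-\infty}^XwJ\,\dd y\\
&+\theta(h\,\partial_yw)(X)+\int_{-\infty}^X\big(h\,\partial_tw-\partial_yh\,\partial_yw\big)\dd y.
\end{align*}
Since $(1+\theta)a=\kappa$, the bracket equals $\kappa h\,\partial_yf$. Since $w$ is nondecreasing, Lemma~\ref{trace} gives $\int_{-\infty}^XwJ\geq\kappa p\,w(X-\e)h(X)$.
\end{proof}

\section{Main estimates and self-trapping}\label{strap}

We use Proposition~\ref{ito} twice. The choice $w=1$ confines the cell to a parabola.

\begin{lemma}\label{parab}
For $r\geq0$, let $\zeta_r=\inf\{t\geq0:|X_t|\geq r+\beta\ell_t\}$. Then $\PP(\zeta_r<\infty)\leq Ae^{-a\eta r}$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to treat $\zeta=\inf\{t\geq0:X_t\geq r+\beta\ell_t\}$. Take $w=1$ and $f_t(y)=\bar c_t(y)+\eta y$. The term $\eta y$ provides the decay at $-\infty$.

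\vip
By~\eqref{bar}, we have $\partial_yf_t(X_t)\leq p$ for $t\leq\zeta$, whence $R_t\leq0$. Thus $(Y_{t\land\zeta})_{t\geq0}$ is a nonnegative supermartingale, and $Y_0\leq e^a/(a\eta)$.

\vip
If $\zeta<\infty$, then~\eqref{elem} and~\eqref{bar} give $f_\zeta-c_\zeta\geq\eta r-2$ on $[X_\zeta-1,X_\zeta]$, so that $Y_\zeta\geq e^{a(\eta r-2)}$. The maximal inequality concludes the proof.
\end{proof}

We next choose $w$ in such a way that $Y$ measures how much $c-\bar c$ fails to be increasing on the left of the cell.

\begin{proposition}\label{tent}
There is $A_1>0$ with the following property. For all $T$ large enough, setting $L=A_1\log T$, there is an event $\Omega_T$ of probability at least $1-3/T$ on which, for all $t\in[0,T]$ and all $y\in\R$,
\begin{gather}
|X_t|\leq\beta\ell_t+L,\label{e1}\\
c_t(X_t)-c_t(X_t+y)\geq q\int_0^{|y|}\Phi\Big(-\beta-\frac x{\ell_t}\Big)\dd x-L.\label{e2}
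\end{gather}
\end{proposition}

\begin{proof}
{\it Step 1.} By Lemma~\ref{parab}, we can fix $r=A\log T$ such that $\PP(\zeta_r<\infty)\leq1/T$. This takes care of~\eqref{e1}. We now work with $t\leq T\land\zeta_r$, so that $|X_t|\leq T/4$ if $T$ is large.

\vip
Set $u=c-\bar c$ and $\rho(z)=e^{z/T}$. Then $\rho(X_t)\leq2$ and, by~\eqref{elem}, $|\partial_yu|\leq\Lambda$ for some $\Lambda=A\log T$. We apply Proposition~\ref{ito} with $f=\bar c$ and $w_t(y)=\int_{-\infty}^y\rho(z)e^{au_t(z)}\dd z$. The decay condition holds because $u$ and its derivatives are bounded near $-\infty$. We have
$$
Y_t=\iint_{z<y<X_t}\rho(z)\,e^{a(u_t(z)-u_t(y))}\dd z\,\dd y\qquad\text{and}\qquad Y_0\leq e^aT^2.
$$

{\it Step 2.} We bound the terms of~\eqref{drift}. By~\eqref{bar}, the first one is at most
$$
\kappa p\int_{X-\e}^X\rho(z)e^{a(u(z)-u(X))}\dd z\leq2\kappa p\,\e\,e^{a\e\Lambda}.
$$
Next, $h\,\partial_yw=\rho$ and $-\partial_yh\,\partial_yw=a\rho\,\partial_yu\leq a\Lambda\rho$. Finally, $\partial_te^{au}\leq\partial_y^2e^{au}+a\phi(\cdot-X)e^{au}$. Multiplying by $\rho$ and integrating twice by parts, we get
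$$
(h\,\partial_tw)(y)\leq a\Lambda\rho(y)+\frac{(wh)(y)}{T^2}
+a\int_{-\infty}^y\rho(z)\phi(z-X)e^{a(u(z)-u(y))}\dd z.
$$
The last term vanishes if $y\leq X-\e$, and it is at most $2ae^{a\e\Lambda}$ if $y\in[X-\e,X]$. Since $\int_{-\infty}^X\rho\leq2T$, there is a constant $A_2$ such that
$$
R_t\leq T^{-2}Y_t+T^{A_2}.
$$

{\it Step 3.} It follows that $e^{-t/T^2}Y_t+(T-t)T^{A_2}$, stopped at $T\land\zeta_r$, is a nonnegative supermartingale. With probability at least $1-1/T$, we therefore have $Y_t\leq T^A$ for all $t\leq T\land\zeta_r$.

\vip
For $z\in[-T,X_t]$, we restrict the double integral to $[z-2,z-1]\times[X_t-1,X_t]$ and obtain
$$
Y_t\geq\exp\big(a(u_t(z)-u_t(X_t))-3a\Lambda-2\big).
$$
Hence $u_t(z)-u_t(X_t)\leq A\log T$. This extends to $z\leq-T$, since Gaussian tail bounds give $|u_t|\leq1$ there when $T$ is large.

\vip
As $X_t\geq-r-\beta\ell_t$, we conclude that for all $y\geq0$,
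\begin{align*}
c_t(X_t)-c_t(X_t-y)&\geq\bar c_t(X_t)-\bar c_t(X_t-y)-A\log T\\
&\geq q\int_0^y\Phi\Big(-\beta-\frac{x+2r}{\ell_t}\Big)\dd x-A\log T.
\end{align*}
Removing the shift $2r$ changes the integral by at most $2r$. This proves~\eqref{e2} on the left of the cell. The same argument applied to $-X$ proves it on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(i)]
Lemma~\ref{parab} gives~\eqref{t1} once we return to the original time. We now work on $\Omega_T$. With $b=q\Phi(-\beta-1)$, inequality~\eqref{e2} implies
\begin{equation}\label{e3}
c_t(X_t)-c_t(x)\geq b\min\{|x-X_t|,\ell_t\}-L.
\end{equation}

Let $s\leq t\leq T$ and $D=|X_t-X_s|$. If $s\leq t/2$, then $D\leq A\sqrt{t-s}+AL$ by~\eqref{e1}. If $s\geq t/2$, we add~\eqref{e3} at $(t,X_s)$ and at $(s,X_t)$, and we use~\eqref{elem}:
$$
b\min\{D,\ell_s\}\leq\|c_t-c_s\|_\infty+L\leq2\sqrt{t-s}+L.
$$
Moreover $D\leq2L+3\beta\ell_s$ by~\eqref{e1}, so that $D\leq2L+(1+3\beta)\min\{D,\ell_s\}$. Thus $D\leq A\sqrt{t-s}+AL$ in this case too.

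\vip
By the Borel-Cantelli lemma, a.s., $\Omega_{2^n}$ holds for all large $n$. Taking $T=2^n\in[t,2t)$, we obtain~\eqref{t2} and~\eqref{t3}.
\end{proof}

\section{From the shape of the cloud to vanishing diffusivity}\label{snodiff}

The arguments of this section are pathwise. We work on $\Omega_T$ with $T$ large, and we assume that $\delta$ is below a universal constant. We fix $\sigma_0$ such that $T/\sigma_0$ is an integer and
$$
\delta^{-2}(1+\e+L)^2\leq\sigma_0\leq2\delta^{-2}(1+\e+L)^2.
$$
When $\delta$ is small, the cloud is almost as sharp as that of a motionless cell. This forces the path to be flat.

\begin{lemma}\label{flat}
For $0\leq s\leq t\leq T$, we have $|X_t-X_s|\leq C\sqrt{\delta\max\{t-s,\sigma_0\}}$.
\end{lemma}

\begin{proof}
The function $c_t^0=\int_0^tg_\tau\dd\tau$ satisfies $\partial_yc^0_t(y)=-\Phi(-y/\sqrt{2t})$ for $y>0$. Since $1-q\leq C\delta$ and $\beta=3\delta$, inequality~\eqref{e2} gives
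$$
c_t(X_t)-c_t(X_t+y)\geq c_t^0(0)-c_t^0(y)-C\delta|y|-L.
$$
For $\sigma\in[\sigma_0,t]$, we integrate against $g_\sigma(y)\dd y$. With $\Gamma_\tau=g_\tau-g_{\tau+\sigma}$, this yields
$$
\int_0^t\big[\Gamma_\tau(0)-(\phi*\Gamma_\tau)(X_t-X_{t-\tau})\big]\dd\tau\leq C\delta\sqrt\sigma.
$$
The quantity
$$
\Gamma_\tau(0)-\Gamma_\tau(z)=\frac1{2\pi}\int_\R e^{-\tau\xi^2}(1-e^{-\sigma\xi^2})(1-\cos\xi z)\dd\xi
$$
is nonnegative and nonincreasing in $\tau$. By scaling, it is at least $C^{-1}\sigma^{-1/2}\min\{1,z^2/\sigma\}$ when $\tau\leq\sigma$. As $\phi$ is even, the convolution with $\phi$ preserves this lower bound up to a factor $2$. Therefore
\begin{equation}\label{avg}
\frac1\sigma\int_{t-\sigma}^t\min\Big\{1,\frac{(X_t-X_v)^2}\sigma\Big\}\dd v\leq C\delta
\qquad\text{if }\sigma_0\leq\sigma\leq t\leq T.
\end{equation}

Given $s\leq t$, take $\sigma=\max\{2(t-s),\sigma_0\}$. If $\sigma>s$, then $t\leq3\sigma/2$ and the claim follows from~\eqref{e1}. Otherwise we use~\eqref{avg} at both times $s$ and $t$. The two windows share an interval of length at least $\sigma/2$. At some point $v$ of this interval, both integrands are at most $C\delta<1$. The triangle inequality gives $|X_t-X_s|\leq C\sqrt{\delta\sigma}$.
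\end{proof}

We extend $X$ by $0$ to negative times. For a path $x:\R\to\R$ and $\sigma\geq0$, the force exerted by the past older than $\sigma$ is
\begin{equation}\label{force}
F_\sigma[x](t)=\int_\sigma^\infty g_\tau'(x_t-x_{t-\tau})\dd\tau.
\end{equation}
We will often use that $g'_\tau(0)=0$ and $\|g_\tau''\|_\infty\leq C\tau^{-3/2}$. Since the cell sits at the top of its cloud, this force is bounded.

\begin{lemma}\label{tilt}
For $t\in[0,T]$ and $\sigma\geq\sigma_0$, we have $|F_\sigma[X](t)|\leq C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{flat}, the range $\tau\geq\max\{t,\sigma\}$ contributes at most $C|X_t|/\sqrt{\max\{t,\sigma\}}\leq C$. We may thus assume that $\sigma\leq t$. Set
$$
H(y)=\int_\sigma^t(\phi*g_\tau)(X_t+y-X_{t-\tau})\dd\tau.
$$
Then $0\leq c_t(X_t+y)-H(y)\leq\sqrt\sigma$ and $|H''|\leq C/\sqrt\sigma$. By~\eqref{e2}, $H(\pm\sqrt\sigma)-H(0)\leq L+\sqrt\sigma\leq2\sqrt\sigma$. Taylor's formula gives $|H'(0)|\leq C$. Removing $\phi$ from the expression of $H'(0)$ costs at most $C\e/\sqrt\sigma\leq C$.
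\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(ii)]
{\it Step 1.} Let $x$ be the piecewise affine interpolation of $t\mapsto X_t-tX_T/T$ on the grid $\sigma_0\mathbb Z\cap[0,T]$, extended by $0$ outside $[0,T]$. By Lemma~\ref{flat},
\begin{equation}\label{hol}
|x_t-x_s|\leq C\sqrt\delta\,\min\Big\{\sqrt{|t-s|},\frac{|t-s|}{\sqrt{\sigma_0}}\Big\}\qquad\text{for all }s,t\in\R.
\end{equation}
The same lemma shows that for $t\in[0,T]$ and $\tau\geq0$,
\begin{equation}\label{close}
|(x_t-x_{t-\tau})-(X_t-X_{t-\tau})|\leq C\sqrt{\sigma_0}+C\frac{\min\{\tau,T\}}{\sqrt T}.
\end{equation}

{\it Step 2.} We check that $|F_\sigma[x](t)|\leq C$ for all $\sigma\geq0$ and all $t\in\R$. This quantity vanishes if $t\leq0$.

\vip
Let $t\in[0,T]$. The range $\tau\leq\sigma_0$ contributes at most $C$ by~\eqref{hol}. On the range $\tau\geq\sigma_0$, we can replace $x$ by $X$ at a cost $C$ by~\eqref{close}, and Lemma~\ref{tilt} applies.

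\vip
Let $t>T$ and $\sigma'=\max\{\sigma,t-T\}$. Then $F_\sigma[x](t)=F_{\sigma'}[x](t)$, and by~\eqref{hol},
$$
|F_{\sigma'}[x](t)-F_{\sigma'}[x](T)|\leq C\sqrt{t-T}\int_{\sigma'}^\infty\tau^{-3/2}\dd\tau\leq C.
$$

{\it Step 3.} The constants in Steps 1 and 2 are universal. If $\delta_0$ is small enough, Lemma~\ref{square} thus applies and gives
$$
\int_0^\infty\int_\R\frac{(x_t-x_{t-\tau})^2}{\tau^2}\dd t\,\dd\tau\leq CT.
$$
Together with~\eqref{close}, this yields $\int_{\sigma_0}^T\Mm_T(s)s^{-2}\dd s\leq C$.

\vip
For $s\leq\sigma_0$, Lemma~\ref{flat} gives $\Mm_T(s)\leq C\sigma_0\leq A\log^2T$. The integral therefore remains bounded if its lower limit is any fixed positive multiple of $\log^2T$. This holds a.s. for all large $T=2^n$. Since $T\Mm_T(s)$ is nondecreasing in $T$, it extends to all large $T$. Returning to the original time, we obtain~\eqref{t4}.
\end{proof}

\section{From short memory to Brownian motion}\label{sbm}

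We return to~\eqref{model}, with $d\geq3$ or $\lambda>0$. The kernel $k_\tau=\chi\nabla(\phi*K_\tau)$ then satisfies
\begin{equation}\label{ker}
\|k_\tau\|_\infty\leq A_0(1+\tau)^{-2}\qquad\text{and}\qquad\|\nabla k_\tau\|_\infty\leq A_0(1+\tau)^{-5/2}
\end{equation}
for some $A_0$. We recall the inequalities of Pinsker and Bretagnolle-Huber: if the relative entropy of two laws is at most $H$, their total variation distance is at most $\min\{\sqrt{H/2},1-e^{-H}/2\}$.

\begin{proof}[Proof of Theorem~\ref{main}-(iii)]
{\it Step 1.} We encode the past as an external force. Let $\Ee$ be the set of continuous maps $f:\R_+\times\R^d\to\R^d$, uniformly Lipschitz in $x$, such that $|f(t,x)|\leq A_0/(1+t)$. Let $\PP_f$ be the law of the solution of
$$
\dd X_t=\sqrt2\,\dd B_t+\Big(f(t,X_t)+\int_0^tk_{t-u}(X_t-X_u)\dd u\Big)\dd t,\qquad X_0=0.
$$
The drift is bounded by $A_0$, and our process has law $\PP_0$. Under $\PP_f$ and given the past $\Ff_s$, the process $(X_{s+t}-X_s)_{t\geq0}$ has law $\PP_{f_s}$, where
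$$
f_s(t,x)=f(s+t,X_s+x)+\int_0^sk_{s+t-u}(X_s+x-X_u)\dd u.
$$
By~\eqref{ker}, $f_s\in\Ee$. By Girsanov's theorem, the relative entropy of $\PP_f$ with respect to $\PP_{f'}$, on the whole half-line, is at most
\begin{equation}\label{ent}
\frac14\int_0^\infty\|f(t,\cdot)-f'(t,\cdot)\|_\infty^2\dd t\leq A_0^2.
\end{equation}

{\it Step 2.} Let $\mu(t)$ be the supremum, over $f,f'\in\Ee$, of the total variation distance between the laws of $(X_{t+u}-X_t)_{u\geq0}$ under $\PP_f$ and $\PP_{f'}$. It is nonincreasing.

\vip
By~\eqref{ent}, the two paths can be coupled on $[0,s]$ so as to coincide with probability at least $\pi_0=e^{-A_0^2}/2$. When they do, $|f_s-f_s'|(t,x)\leq2A_0/(1+s+t)$, and the distance between $\PP_{f_s}$ and $\PP_{f_s'}$ is at most $As^{-1/2}$. Hence
$$
\mu(s+t)\leq As^{-1/2}+(1-\pi_0)\mu(t).
$$
By iteration, $\mu(js)\leq As^{-1/2}+(1-\pi_0)^j$. Taking $s=t^{4/5}$ and $j=\lfloor t^{1/5}\rfloor$, we get $\mu(t)\leq At^{-2/5}$.

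\vip
{\it Step 3.} We set
$$
m(t)=\sup_{f\in\Ee,\,s\leq t}|\E_f[X_s]|\qquad\text{and}\qquad v(t)=\sup_{f\in\Ee,\,s\leq t}\E_f[|X_s|^4]^{1/4}.
$$
Clearly $v(t)\leq A\sqrt t$ for $t\leq1$. By symmetry, $X$ is centered under $\PP_0$. An optimal coupling and H\"older's inequality thus give
\begin{equation}\label{mean}
|\E_f[X_{s+t}-X_s]|\leq2\mu(s)^{3/4}v(t)\leq As^{-3/10}v(t).
\end{equation}
We also claim that
\begin{equation}\label{dyad}
v(2^n)\leq A2^{n/2}\Big(1+\sum_{j=0}^n2^{-j/2}m(2^j)\Big).
\end{equation}
Indeed, for $t\leq2^n$ and $0\leq j\leq n$, cut $[0,t]$ into $2^{n-j}$ equal intervals $[u,u']$. Let $S_j$ be the sum of the corresponding terms $\E_f[X_{u'}-X_u|\Ff_u]$. Then $X_t-S_0$ is a sum of $2^n$ martingale differences, each of $L^4$ norm at most $2v(1)$. Likewise, $S_j-S_{j+1}$ is a sum of $2^{n-j-1}$ martingale differences, each bounded by $2m(2^j)$. Finally $|S_n|\leq m(2^n)$, and Burkholder's inequality gives~\eqref{dyad}.

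\vip
Summing~\eqref{mean} over unit intervals shows that $m(t)\leq At^{7/10}$ for $t\geq1$. Then $v(t)\leq At^{7/10}$ by~\eqref{dyad}. We now sum~\eqref{mean} over dyadic intervals and use~\eqref{dyad} once more, which gives
\begin{equation}\label{mom}
m(t)\leq At^{2/5}\qquad\text{and}\qquad v(t)\leq At^{1/2}\qquad\text{for all }t\geq0.
\end{equation}

{\it Step 4.} Let $\Sigma_t=\E_0[X_t\otimes X_t]$. For $t\geq1$, we replace $X_t$ by $X_t-X_s$, with $s=t^{4/5}$, and couple as above:
$$
\sup_{f\in\Ee}|\E_f[X_t\otimes X_t]-\Sigma_t|\leq A\sqrt{st}+A\mu(s)^{1/2}t\leq At^{9/10}.
$$
With Step 1 and~\eqref{mom}, this implies that
$$
|\Sigma_{s+t}-\Sigma_s-\Sigma_t|\leq A(1+s+t)^{9/10}\qquad\text{for all }s,t\geq0.
$$
Hence $\lim_j2^{-j}\Sigma_{2^jt}$ exists, is additive in $t$, and differs from $\Sigma_t$ by at most $A(1+t)^{9/10}$. Being locally bounded, it equals $t\Sigma$ for some matrix $\Sigma$. We have shown that
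\begin{equation}\label{cov}
\sup_{f\in\Ee}|\E_f[X_t\otimes X_t]-t\Sigma|\leq A(1+t)^{9/10}.
\end{equation}

By~\eqref{mom} and Kolmogorov's criterion, the processes $(n^{-1/2}X_{nt})_{t\geq0}$ form a tight family with bounded fourth moments. For any limit point $Z$, Step 1, \eqref{mom} and~\eqref{cov} show that $Z_t$ and $Z_t\otimes Z_t-t\Sigma$ are martingales. By L\'evy's theorem, $Z$ is a Brownian motion with covariance $\Sigma$.

\vip
{\it Step 5.} It remains to see that $\Sigma$ is positive definite. Let $\omega$ be a unit vector and $\gamma>0$. The process $X_t+\gamma n^{-1/2}t\omega$ solves the equation of $X$ with an additional drift, bounded by
$$
\frac\gamma{\sqrt n}\Big(1+\int_0^\infty\tau\|\nabla k_\tau\|_\infty\dd\tau\Big)\leq\frac{A\gamma}{\sqrt n}.
$$
On $[0,n]$, the relative entropy of its law with respect to $\PP_0$ is thus at most $A\gamma^2$. For $\gamma$ small and all $n$, the laws of $\omega\cdot X_n/\sqrt n$ and $\omega\cdot X_n/\sqrt n+\gamma$ are at total variation distance at most $1/2$. Hence $\omega\cdot X_n/\sqrt n$ cannot tend to $0$ in probability, and $\omega\cdot\Sigma\omega>0$.
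\end{proof}

\appendix

\section{Technical lemmas}\label{app}

We first verify that the constant $\eta$ of Section~\ref{spre} is positive.

\begin{lemma}\label{gauss}
For all $\delta>0$, we have $q\Phi(\beta)<p$.
\end{lemma}

\begin{proof}
The function $H(u)=G(u)-[2G(0)+(1-\frac2\pi)u]\Phi(u)$ satisfies $H(0)=H'(0)=0$ and
$$
H''(u)=\Phi'(u)\Big[\Big(1-\frac2\pi\Big)u^2+2G(0)u+\frac4\pi-1\Big]>0\qquad\text{for }u\geq0.
$$
Thus $H(\beta)\geq0$, which reads $1/(q\Phi(\beta))\geq2+3\sqrt{2\pi}(1-\frac2\pi)\delta$. Since $3\sqrt{2\pi}(1-\frac2\pi)>2$, the right-hand side exceeds $1/p$.
\end{proof}

The second lemma says that a flat path with a bounded force~\eqref{force} cannot oscillate diffusively at many scales.

\begin{lemma}\label{square}
For every $M\geq1$, there is $\alpha\in(0,1)$ with the following property. Let $x:\R\to\R$ be Lipschitz continuous and vanish outside $[0,T]$. Assume that $|x_t-x_s|\leq\alpha\sqrt{|t-s|}$ and $|F_\sigma[x](t)|\leq M$ for all $s,t\in\R$ and all $\sigma\geq0$. Then
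$$
S:=\int_0^\infty\int_\R\frac{(x_t-x_{t-\tau})^2}{\tau^2}\dd t\,\dd\tau\leq CM^2T.
$$
\end{lemma}

\begin{proof}
{\it Step 1.} Set $b_\tau(t)=(x_t-x_{t-\tau})/\sqrt\tau$, so that $|b_\tau|\leq\alpha$. We have $\int_0^\infty\|b_\tau\|_{L^2}\frac{\dd\tau}\tau<\infty$ and $S<\infty$, because $x$ is Lipschitz continuous with compact support.

\vip
Let $\nu(b)=b(e^{-b^2/4}-1)$, which satisfies $|\nu(b)|\leq|b|^3$ and $|\nu'(b)|\leq b^2$. We split the force into a linear and a nonlinear part:
$$
W_\sigma:=-4\sqrt\pi\,F_\sigma[x]=U_\sigma+V_\sigma,\qquad
U_\sigma=\int_\sigma^\infty b_\tau\frac{\dd\tau}\tau,\qquad
V_\sigma=\int_\sigma^\infty\nu(b_\tau)\frac{\dd\tau}\tau.
$$
The Fourier transform of $b_\tau$ is $\tau^{-1/2}(1-e^{-i\tau\xi})\hat x(\xi)$. We recall that
$$
\Big|\int_0^\infty\frac{1-e^{-i\tau\xi}}{\tau^{3/2}}\dd\tau\Big|^2=4\pi|\xi|
\qquad\text{and}\qquad
\int_0^\infty\frac{|1-e^{-i\tau\xi}|^2}{\tau^2}\dd\tau=\pi|\xi|.
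$$
Plancherel's formula and scaling then give
\begin{equation}\label{planch}
\|U_0\|_{L^2}^2=4S\qquad\text{and}\qquad
\int_0^\infty\tau^{2s}\|b_\tau\|_{\dot H^s}^2\frac{\dd\tau}\tau\leq CS\quad\text{for }s=\pm\frac14.
\end{equation}

{\it Step 2.} Differentiating $W_\sigma^2-U_\sigma^2$ in $\sigma$, we obtain
\begin{equation}\label{iden}
W_0^2-U_0^2=2\int_0^\infty W_\sigma\,\nu(b_\sigma)\frac{\dd\sigma}\sigma+2\int_0^\infty V_\sigma\,b_\sigma\frac{\dd\sigma}\sigma.
\end{equation}
We integrate in $t$. The first term on the right contributes at most $CM\alpha S$ in absolute value.

\vip
For the second one, Gagliardo's formula for the $\dot H^{1/4}$ norm shows that $\|\nu(b_\tau)\|_{\dot H^{1/4}}\leq\alpha^2\|b_\tau\|_{\dot H^{1/4}}$. Its contribution is thus at most
$$
2\alpha^2\iint_{\sigma<\tau}\Big(\frac\sigma\tau\Big)^{1/4}
\big(\tau^{1/4}\|b_\tau\|_{\dot H^{1/4}}\big)\big(\sigma^{-1/4}\|b_\sigma\|_{\dot H^{-1/4}}\big)
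\frac{\dd\sigma}\sigma\frac{\dd\tau}\tau\leq C\alpha^2S,
$$
by the Cauchy-Schwarz inequality and~\eqref{planch}.

\vip
{\it Step 3.} The function $W_0$ vanishes on $\R_-$, is bounded by $CM$, and satisfies $|W_0(t)|\leq C(T/t)^{3/2}$ for $t\geq2T$. Hence $\|W_0\|_{L^2}^2\leq CM^2T$. By~\eqref{planch} and~\eqref{iden},
$$
4S\leq CM^2T+C(M\alpha+\alpha^2)S.
$$
It suffices to choose $\alpha$ such that $C(M\alpha+\alpha^2)\leq1$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BM} Y. Bakhtin and J. C. Mattingly. Stationary solutions of stochastic differential equations with memory and stochastic partial differential equations. {\it Commun. Contemp. Math.} 7 (2005), 553--582.

\bibitem{CL} M. Cranston and Y. Le Jan. Self attracting diffusions: two case studies. {\it Math. Ann.} 303 (1995), 87--93.

\bibitem{DR} R. Durrett and L. C. G. Rogers. Asymptotic behavior of Brownian polymers. {\it Probab. Theory Related Fields} 92 (1992), 337--349.

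\bibitem{FT1} N. Fournier and M. Toma\v sevi\'c. Particle approximation of the doubly parabolic Keller-Segel equation in the plane. {\it J. Funct. Anal.} 285 (2023), 110064.

\bibitem{FT2} N. Fournier and M. Toma\v sevi\'c. Asymptotics of a two-species particle system associated to the doubly parabolic Keller-Segel equation in the plane. arXiv:2607.25986 (2026).

\bibitem{GT} C. Gallesco and D. Y. Takahashi. Mixing rates for potentials of non-summable variations. {\it Ergodic Theory Dynam. Systems} 42 (2022).

\bibitem{Grima} R. Grima. Strong-coupling dynamics of a multicellular chemotactic system. {\it Phys. Rev. Lett.} 95 (2005), 128103.

\bibitem{HR} S. Herrmann and B. Roynette. Boundedness and convergence of some self-attracting diffusions. {\it Math. Ann.} 325 (2003), 81--96.

\bibitem{JO} A. Johansson and A. \"Oberg. Square summability of variations of $g$-functions and uniqueness of $g$-measures. {\it Math. Res. Lett.} 10 (2003), 587--601.

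\bibitem{LMu} J. L. Lewis and M. A. M. Murray. The method of layer potentials for the heat equation in time-varying domains. {\it Mem. Amer. Math. Soc.} 114 (1995), no.~545.

\bibitem{LM} B. Liebchen and A. K. Mukhopadhyay. Interactions in active colloids. {\it J. Phys.: Condens. Matter} 34 (2022), 083002.

\bibitem{LST} T. Lupu, C. Sabot and P. Tarr\`es. Fine mesh limit of the VRJP in dimension one and Bass-Burdzy flow. {\it Probab. Theory Related Fields} 177 (2020), 55--90.

\bibitem{PU} M. Peligrad and S. Utev. A new maximal inequality and invariance principle for stationary sequences. {\it Ann. Probab.} 33 (2005), 798--815.

\bibitem{RG} J. Romano and A. Gambassi. Anomalous diffusion and run-and-tumble motion of a chemotactic particle in low dimensions. arXiv:2508.20756 (2025).

\bibitem{STL} A. Sengupta, S. van Teeffelen and H. L\"owen. Dynamics of a microorganism moving by chemotaxis in its own secretion. {\it Phys. Rev. E} 80 (2009), 031122.

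\bibitem{TdG} Y. Tsori and P.-G. de Gennes. Self-trapping of a single bacterium in its own chemoattractant. {\it Europhys. Lett.} 66 (2004), 599--602.

\bibitem{Z} A. K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. {\it Math. USSR-Sb.} 22 (1974), 129--149.

\end{thebibliography}

\end{document}
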